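\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}

\title{Gromov Hyperbolicity Gets Easier Just Above $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fine-grained complexity of approximating the Gromov hyperbolicity of an $n$-point metric. Trying all quadruples gives the exact value in $O(n^4)$ time, and fixing one of the four points gives a $2$-approximation in $O(n^3)$ time. For every ratio below $2$, the best known running time was $\Ot(n^{1+\omega})$ [Duan, LATIN'14], and no truly subquartic combinatorial algorithm was known.

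Our main result is a combinatorial $(3/2+\eps)$-approximation algorithm that runs in $\Ot(n^3/\eps)$ expected time on any metric.

We complement it with two reductions that produce unweighted graphs. Every ratio below $3/2$ is at least as hard as $4$-clique detection, and every ratio below $5/3$ is at least as hard as triangle detection. Under the combinatorial hypotheses for these two problems, both the ratio and the running time of our algorithm are optimal: the exponent of combinatorial $\rho$-approximation is exactly $4$ for $\rho<3/2$ and exactly $3$ for $3/2<\rho<5/3$.
\end{abstract}

\section{Introduction}

Gromov hyperbolicity \cite{Gromov} is a standard measure of how far a metric is from being a tree. For four points of a metric space $(V,d)$, let
\[
h(x,y;z,w)=d(x,y)+d(z,w)-\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}.
\]
The \emph{hyperbolicity} $\delta$ of the space is half the maximum of $h$ over all quadruples. It is zero exactly for tree metrics. The hyperbolicity of a connected graph is that of its shortest path metric. Many networks have small hyperbolicity, and many algorithms have guarantees that depend on it, so there has been much work on computing it (e.g.\ \cite{CCL,BCCM,FIV,CCDDMV}).

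The definition gives an $O(n^4)$ time algorithm for $n$ points. Gromov observed that fixing one of the four points arbitrarily loses at most a factor of $2$, which gives a $2$-approximation in $O(n^3)$ time. Fast matrix multiplication improves both bounds. Fournier, Ismail and Vigneron \cite{FIV} compute $\delta$ in $O(n^{(5+\omega)/2})$ time and a $2$-approximation in $O(n^{(3+\omega)/2})$ time, where $\omega$ is the matrix multiplication exponent. Duan \cite{Duan} computes a $(1+\eps)$-approximation in $\Ot(n^{1+\omega}/\eps)$ time and a $(2+\eps)$-approximation in $\Ot(n^{\omega}/\eps)$ time. Here $\Ot$ hides polylogarithmic factors.

In each of these pairs, the more accurate algorithm tries every choice of the fixed point and pays a factor of $n$ for it. As far as we know, no way to beat the ratio $2$ without this factor was known. Even with the recent bound $\omega\le 9/4$ \cite{OpenAI}, a $1.99$-approximation took about $n^{3.25}$ time. This leaves the following question.

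\begin{center}
\emph{Which approximation ratios really require a search over four points?}
\end{center}

The canonical search problems on four and on three points are $4$-clique and triangle detection, so we compare hyperbolicity with them. Several hypotheses of fine-grained complexity, including the $k$-Clique Hypothesis for general algorithms, were refuted in 2026 (see the account in \cite{Refute}). We therefore state our lower bounds as reductions, which need no assumption. To read them as exponents we use the following statement (see \cite{VWW,AFS}), of which we know no refutation.

\begin{hypothesis}[Combinatorial $k$-Clique, for $k=3,4$]\label{hyp}
For $k\in\{3,4\}$ and $\eps>0$, no combinatorial\footnote{As usual, this informal term excludes fast matrix multiplication and similar algebraic methods.} randomized algorithm detects a $k$-clique in an $n$-node graph in $O(n^{k-\eps})$ time.
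\end{hypothesis}

\section{Our results}

A \emph{$\rho$-approximation} is a number between $\delta/\rho$ and $\delta$. We make three contributions.
\begin{enumerate}
\item We give a combinatorial algorithm with near-cubic running time for every fixed ratio above $3/2$.
\item We reduce $4$-clique detection to every ratio below $3/2$.
\item We reduce triangle detection to every ratio below $5/3$.
\end{enumerate}
Table~\ref{tab} compares them with the earlier bounds.

\begin{table}[h]
\caption{Approximating hyperbolicity within a fixed ratio $\rho$. The upper bounds hold for all metrics, and the new lower bounds hold already for unweighted graphs.}
\label{tab}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Ratio & Runtime & Comb.\ runtime & At least as hard as\\
\hline\hline
$\rho=1$ & $O(n^{(5+\omega)/2})$ \cite{FIV} & $O(n^4)$ & $4$-clique \cite{FKMNNT}\\
\hline
$1<\rho<3/2$ & $\Ot(n^{1+\omega})$ \cite{Duan} & $O(n^4)$ & $4$-clique \textbf{[new]}\\
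\hline
$3/2<\rho<2$ & $\Ot(n^3)$ \textbf{[new]} & $\Ot(n^3)$ \textbf{[new]} & triangle, if $\rho<5/3$ \textbf{[new]}\\
 & $\Ot(n^{1+\omega})$ [old] & $O(n^4)$ [old] & \\
\hline
$\rho=2$ & $O(n^{(3+\omega)/2})$ \cite{FIV} & $O(n^3)$ & \\
\hline
\end{tabular}
\end{table}

\paragraph{Beating the ratio $2$ in cubic time.}
Our main theorem shows that the extra factor of $n$ is unnecessary down to the ratio $3/2$.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
\textbf{(Algorithm)} Given $\eps\in(0,1]$ and the distance matrix of an $n$-point metric with hyperbolicity $\delta$, a combinatorial randomized algorithm finds a quadruple with $h(x,y;z,w)/2\ge \delta/(3/2+\eps)$. The output is always correct, and the expected running time is $O(\eps^{-1}n^3\log^3(n/\eps))$.
\end{restatable}

The bound does not depend on $\delta$ or on the range of the distances. It also applies to graphs, since their distance matrices can be computed in $O(n^3)$ time. Unless $\omega=2$, the algorithm is polynomially faster than the earlier algorithms for these ratios, including those that use matrix multiplication.

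\paragraph{The ratio is optimal.}
Fluschnik et al.\ \cite{FKMNNT} reduced $4$-independent set, and hence $4$-clique, to computing the hyperbolicity of a graph exactly. We give a reduction whose gap matches our algorithm.

\begin{restatable}{theorem}{thmclique}\label{thm:clique}
\textbf{(Hardness below $3/2$)} From an $n$-node graph $G_0$ one can construct in $O(n^2)$ time a connected unweighted graph $G^*$ on $O(n)$ nodes such that $\delta(G^*)\ge 3/2$ if $G_0$ has a $4$-clique, and $\delta(G^*)\le 1$ otherwise.
\end{restatable}

\paragraph{The running time is optimal.}
Induced $4$-cycles, the smallest obstructions to low hyperbolicity, can be detected combinatorially in truly subcubic time \cite{AAF}. One might hope for the same for a $(3/2+\eps)$-approximation. This would give a truly subcubic combinatorial algorithm for triangles.

\begin{restatable}{theorem}{thmtriangle}\label{thm:triangle}
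\textbf{(Hardness below $5/3$)} From an $n$-node graph $G_0$ one can construct in $O(n^2)$ time a connected unweighted graph $G^*$ on $O(n)$ nodes such that $\delta(G^*)\ge 5/2$ if $G_0$ has a triangle, and $\delta(G^*)\le 3/2$ otherwise.
\end{restatable}

A $\rho$-approximation separates the two cases of Theorem~\ref{thm:clique} when $\rho<3/2$, and those of Theorem~\ref{thm:triangle} when $\rho<5/3$. Together with brute force and Theorem~\ref{thm:main}, this gives two tight bounds.

\begin{corollary}
Assume Hypothesis~\ref{hyp}. Both for metrics and for unweighted graphs, the optimal exponent of a combinatorial $\rho$-approximation algorithm is $4$ for $1\le\rho<3/2$, and $3$ for $3/2<\rho<5/3$.
\end{corollary}

\subsection{Related work}

Coarser approximations take quadratic time once the distances are known. Fournier et al.\ \cite{FIV} obtain the ratio $2\log_2 n$ for metrics, and Chalopin et al.\ \cite{CCDDMV} obtain the ratio $8$, with additive error $1$, for graphs. The exact algorithms used in practice prune the set of quadruples but remain quartic in the worst case \cite{CCL,BCCM}.

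Coudert and Ducoffe \cite{CD} showed that recognizing graphs with $\delta\le 1/2$ is subcubically equivalent to detecting an induced $4$-cycle. By Theorem~\ref{thm:clique}, the next value, $\delta\le1$, is already as hard as $4$-clique.

The work closest to our algorithm is the induced $4$-cycle algorithm of Abboud, Akmal and Fischer \cite{AAF}. It extracts large cliques from common neighborhoods, and uses the fact that neighborhoods between two cliques are nested when there is no induced $4$-cycle. Our clusters and our covering relation are metric analogues of these two ideas. Covering need not be transitive, so we replace nestedness by the classical fact that tournaments have dominating sets of logarithmic size (see \cite{MV}). We bound the size of the clusters by a random-order argument like the one for Cohen's least-element lists \cite{Cohen}. The first step in the proof of Theorem~\ref{thm:triangle}, from triangles to colorful $4$-cycles, is the clique minor reduction of Dalirrooyfard and Vassilevska Williams \cite{DVW} for the pattern $C_4$.

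\subsection{Organization of the paper}

Section~\ref{sec:overview} explains the ideas and Section~\ref{sec:prelim} collects basic facts. We prove the two lower bounds in Section~\ref{sec:lower} and give the algorithm in Section~\ref{sec:alg}.

\section{Technical Overview}\label{sec:overview}

In $h(x,y;z,w)$ we call $xy$ and $zw$ the \emph{diagonals}, and the other four pairs the \emph{cross pairs}. The value is large when the diagonals are long and the cross pairs are short.

\paragraph{Reduction (1): cliques.}
We use four copies $X,Y,Z,W$ of the input graph. A missing edge shortens a diagonal by one or lengthens a cross pair by one. A $4$-clique then has value $3$, and every other choice of one node per copy has value at most $2$. The danger comes from the remaining quadruples. We add two hubs that make almost all distances small, which forces a quadruple of value $3$ to take one node from each copy.

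\paragraph{Reduction (2): triangles.}
For triangles it is enough to encode edges in the four cross pairs. With the diagonals fixed, a missing edge can cost two units instead of one, and the gap becomes $5$ versus $3$.

\paragraph{The algorithm.}
Fix a threshold $g$. We want to find a quadruple of value above $g$, assuming that some quadruple has value slightly above $3g/2$. There are three steps.

First, we replace each pair $(z,w)$ by $O(1/\eps)$ \emph{potentials} $p\colon V\to\mathbb R$. One can think of $p(x)$ as the distance from $x$ to a virtual point between $z$ and $w$. For each potential we have to look for a pair with large $d(x,y)-p(x)-p(y)$. There are about $n^2$ potentials, so we can spend about $n$ time on each.

Second, we restrict $y$ to a \emph{cluster}, a set of points that are mutually close according to some other potential. Consider two candidates $x$ and $x'$. Suppose that $x$ is better than $x'$ by more than $g/2$ for one promising $y$ in the cluster, and that $x'$ is better than $x$ by more than $g/2$ for another. Then these four points have value above $g$, and we are done. Otherwise one of $x,x'$ can replace the other at a loss of $g/2$. This loss is the source of the ratio $3/2$. The direction of the replacement can be read from a precomputed table, and the directions form a tournament. Random pivots therefore reduce the candidates to logarithmically many, in linear time.

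Third, we choose the clusters. For each power of two $s$ we build $\Ot(n/s)$ clusters such that, for every potential, all but fewer than $s$ points lie in a suitable cluster. We handle a pair $(x,y)$ at the largest $s$ for which one of its points lies in a suitable cluster. Both points are then exceptional at scale $2s$, so there are fewer than $2s$ candidates for $x$. The work for one potential is $\Ot(n/s)\cdot 2s=\Ot(n)$ at every scale.

\section{Preliminaries}\label{sec:prelim}

We assume $n\ge2$ and charge unit cost for arithmetic on distances. We write $h^*=2\delta$ for the maximum of $h$, where the four points need not be distinct. The value $h(x,y;z,w)$ is unchanged by swapping $x$ with $y$, swapping $z$ with $w$, or swapping the two diagonals. The following bounds are well known (see \cite{CCL}).

\begin{lemma}\label{lem:basic}
The value of a quadruple is at most the length of each diagonal, and at most twice the length of each cross pair. In particular, in an unweighted graph, the points of a quadruple of value at least $3$ are distinct and pairwise nonadjacent.
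\end{lemma}
\begin{proof}
By the triangle inequality, the two sums inside the maximum add up to at least $2d(z,w)$. Hence $h(x,y;z,w)\le d(x,y)$. Also $d(x,y)+d(z,w)\le 2d(x,z)+d(y,z)+d(x,w)$, so $h(x,y;z,w)\le2d(x,z)$. The other bounds follow by symmetry.
\end{proof}

Fix a base point $r\in V$. Let $(x|y)=\frac12(d(x,r)+d(y,r)-d(x,y))$ be the Gromov product, and let $h_r=\max_{x,y,z}h(x,y;z,r)$. Expanding the definitions gives $h(x,y;z,r)=2\min\{(x|z),(y|z)\}-2(x|y)$. Thus for all $x,y,z$,
\begin{equation}\label{eq:product}
(x|y)\ge\min\{(x|z),(y|z)\}-h_r/2 .
\end{equation}
The only external result that our proofs use is Gromov's base point inequality (\cite{Gromov}; see \cite[Section 2.2]{FIV}):
\begin{equation}\label{eq:base}
h_r\le h^*\le 2h_r .
\end{equation}

\section{Lower bounds}\label{sec:lower}

\subsection{Hardness of ratios below $3/2$}

\thmclique*

\begin{proof}
Let $G$ consist of four copies $X,Y,Z,W$ of $V(G_0)$, where two nodes in different copies are adjacent if they are adjacent in $G_0$. Then $G$ has a $4$-clique if and only if $G_0$ does.

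The graph $G^*$ contains the nodes of $G$, two \emph{hubs} $o_Z,o_W$, and the following \emph{ports}: $x^Y$ for $x\in X$, $y^X$ for $y\in Y$, $z^W$ for $z\in Z$, and both $v^X$ and $v^Y$ for $v\in Z\cup W$. The node that names a port is its \emph{owner}. The edges are as follows.
\begin{itemize}
\item Each of $X$ and $Y$ is a clique.
\item Each port is adjacent to its owner and to both hubs. The hubs are adjacent to each other, $o_Z$ is adjacent to all of $Z$, and $o_W$ is adjacent to all of $W$.
\item For $v\in Z\cup W$, $x\in X$ and $y\in Y$, we add $v^Xx$ if $vx\in E(G)$, and $v^Yy$ if $vy\in E(G)$.
\item For $x\in X$ and $y\in Y$, we add $x^Yy^X$ if $xy\notin E(G)$. For $z\in Z$ and $w\in W$, we add $z^Ww$ if $zw\notin E(G)$.
\end{itemize}
We record four facts about distances.
\begin{enumerate}
\item[(i)] \emph{Two nodes outside $X\cup Y$ are at distance at least $3$ only if they are $z\in Z$ and $w\in W$ with $zw\in E(G)$, and such a pair is at distance exactly $3$.} Every other pair lies in the closed neighborhood of one hub, or has the common neighbor $z^W$. The node $z^W$ is the only possible common neighbor of $z$ and $w$, and $z\,o_Z\,o_W\,w$ is a path.
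\item[(ii)] \emph{A node of $X\cup Y$ is within distance $3$ of every node outside $X\cup Y$.} It is at distance $2$ from both hubs, and every node outside $X\cup Y$ is adjacent to a hub.
\item[(iii)] \emph{For $x\in X$ and $y\in Y$, $d(x,y)=4$ if $xy\in E(G)$, and $d(x,y)=3$ otherwise.} Their closed neighborhoods are disjoint, and the only possible edge between these neighborhoods is $x^Yy^X$. There is always a path of length $4$ through a hub.
\item[(iv)] \emph{For $u\in X\cup Y$ and $v\in Z\cup W$, $d(u,v)\ge2$, with equality if and only if $uv\in E(G)$.} They are not adjacent in $G^*$. Their only possible common neighbor is $v^X$ if $u\in X$, and $v^Y$ if $u\in Y$.
\end{enumerate}
If $x,y,z,w$ is a $4$-clique of $G$, then $h(x,y;z,w)=4+3-4=3$.

Conversely, take a quadruple of value at least $3$. By Lemma~\ref{lem:basic} its cross pairs have length at least $2$, so its diagonals have total length at least $7$. By (i)--(iii), $G^*$ has diameter at most $4$. So one diagonal has length $4$ and the other has length at least $3$. The first is a pair $x\in X$, $y\in Y$ with $xy\in E(G)$. The other two points are at distance at least $2$ from $x$ and $y$, so they lie outside the cliques $X$ and $Y$. By (i) they are $z\in Z$ and $w\in W$ with $zw\in E(G)$ and $d(z,w)=3$. The diagonals now sum to exactly $7$, so every cross pair has length exactly $2$. By (iv), $x,y,z,w$ is a $4$-clique of $G$.

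Since $h$ takes integer values, $h^*\le2$ when there is no $4$-clique.
\end{proof}

\subsection{Hardness of ratios below $5/3$}

Arrange four copies of $V(G_0)$ in the cyclic order $X,Z,Y,W$. Join $X$ to $Z$, $Z$ to $Y$, and $Y$ to $W$ according to the edges of $G_0$. Join $W$ to $X$ by the matching between copies of the same node. The resulting graph $G$ has a \emph{colorful} $4$-cycle, one with a node in each part, if and only if $G_0$ has a triangle.

We build $G^*$ from the nodes of $G$, which we call \emph{originals}, as follows.
\begin{itemize}
\item Add hubs $o_X,o_Y,o_Z,o_W$. All pairs of hubs are adjacent except $o_Xo_Y$.
\item For each original $v$ in a part $P$, and each of the two parts $Q$ next to $P$ in the cyclic order, add a port $v^Q$ adjacent to $v$ and to $o_P$.
\item For each edge $st$ of $G$ with $s\in P$ and $t\in Q$, add the \emph{link edge} $s^Qt^P$.
\item For $P\in\{Z,W\}$ and each $v\in P$, add an \emph{inner port} $v^P$ adjacent to $v$ and to $o_P$. The inner ports of $Z$ form a clique, and so do those of $W$.
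\end{itemize}
\emph{Sector} $P$ consists of $o_P$, the originals in $P$, and their ports. Hubs, ports and originals have \emph{height} $0$, $1$ and $2$, respectively. Two nodes $u,v$ are \emph{linked} if $u\in\{s,s^Q\}$ and $v\in\{t,t^P\}$ for some edge $st$ of $G$ with $s\in P$ and $t\in Q$. For distinct nodes let
\[
e(u,v)=d(u,v)-\hgt(u)-\hgt(v).
\]

\begin{lemma}\label{lem:dist}
Let $u,v$ be distinct nonadjacent nodes of $G^*$.
\begin{enumerate}
\item[(a)] If they lie in sectors $X$ and $Y$, then $e(u,v)=2$.
\item[(b)] If they lie in any other two different sectors, then $e(u,v)=-1$ if they are linked, and $e(u,v)=1$ otherwise.
\item[(c)] If they lie in the same sector, then $e(u,v)\in\{-1,0\}$. The value $-1$ occurs only in sectors $Z$ and $W$, and it occurs for any two originals of $Z$ and any two originals of $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the upper bounds, go through the hubs, through a link edge, or through two inner ports.

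For the lower bounds, call an edge \emph{flat} if its ends have the same height. Every other edge changes the height by one and stays in its sector. A path from $u$ to $v$ that contains a hub has at least $\hgt(u)+\hgt(v)$ edges that are not flat. It also has a flat edge if the sectors differ, and two flat edges if they are $X$ and $Y$. Such a path obeys all the claimed lower bounds.

Now take a path with no hub. Originals are adjacent only to their own ports, so the path has length $\hgt(u)+\hgt(v)-2+k$, where $k$ is the length of its subpath from the first port to the last port. If $k=0$, then $u$ and $v$ are adjacent, which we excluded. If $k=1$, then either $u$ and $v$ are linked, or the subpath joins two inner ports in sector $Z$ or $W$. This proves the lower bounds for (c) and for linked pairs.

If $k=2$, the two ends of the subpath lie in the same sector, because all ports adjacent to a given original or port lie in one sector. So $k\ge3$ for an unlinked pair in different sectors, which proves (b). Finally, a path from sector $X$ to sector $Y$ with no hub must cross sector $Z$ or $W$. It enters by a link edge at a port $s^X$ and leaves by a link edge at a port $t^Y$. These two ports are distinct and nonadjacent, so $k\ge4$, which proves (a).
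\end{proof}

\thmtriangle*

\begin{proof}
For four distinct nodes the heights cancel in $h$, so we may compute $h$ with $e$ in place of $d$. A colorful $4$-cycle $x,z,y,w$ gives $h(x,y;z,w)=2+1-(-2)=5$.

Conversely, suppose that $h(a,b;c,f)\ge4$. We show that $G$ has a colorful $4$-cycle. By Lemma~\ref{lem:basic} the four nodes are distinct and nonadjacent, so Lemma~\ref{lem:dist} applies to all six pairs. Each of the two cross sums is at least $-2$, so $e(a,b)+e(c,f)\ge2$.

\emph{Case 1: some diagonal has $e=2$.} Say $a$ lies in sector $X$ and $b$ in sector $Y$. If $c$ or $f$ were in one of these two sectors, some cross sum would be at least $2-1=1$. The diagonals would then sum to at least $5$, which is impossible. So $c$ and $f$ lie in sectors $Z$ or $W$, and the diagonals sum to at most $3$. Both cross sums are therefore negative. Each cross pair has $e=\pm1$, so all four cross pairs are linked.

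Only an original can be linked to nodes in two different sectors, so $c$ and $f$ are originals. If they were in the same part, the diagonals would sum to $2-1<2$. Hence one is in $Z$ and the other is in $W$. The four linked pairs then give a colorful $4$-cycle of $G$.

\emph{Case 2: no diagonal has $e=2$.} Then both diagonals have $e=1$ and all cross pairs have $e=-1$. The four nodes are not all in one sector, and no pair with $e=-1$ joins sector $Z$ to sector $W$. So one of the nodes, say $a$, lies in sector $X$ or $Y$. Both $c$ and $f$ are linked to $a$, and they lie in different sectors because $e(c,f)=1$. Thus one is in sector $Z$ and the other is in sector $W$. Since $e(b,c)=e(b,f)=-1$, the node $b$ lies in sector $X$ or $Y$. But then $e(a,b)\in\{0,2\}$, a contradiction.

So $h^*\le3$ when $G_0$ has no triangle.
\end{proof}

\section{The algorithm}\label{sec:alg}

\subsection{From quadruples to potentials}

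\begin{definition}
For $p\colon V\to\mathbb R$, let $\gap_p(x,y)=d(x,y)-p(x)-p(y)$. A \emph{potential} is a function $p$, given with a pair $(z,w)$, such that $\gap_p(x,y)\le h(x,y;z,w)$ for all $x,y\in V$.
\end{definition}

For $z,w\in V$ and a real number $t$, let
\[
\pos_{zw}(x)=\frac{d(x,z)-d(x,w)}2,\qquad
p_{z,w,t}(x)=\frac{d(x,z)+d(x,w)-d(z,w)}2+|\pos_{zw}(x)-t| .
\]
Let $I_{zw}(x,y)$ be the closed interval with ends $\pos_{zw}(x)$ and $\pos_{zw}(y)$.

\begin{lemma}\label{lem:gap}
If $p=p_{z,w,t}$, then $\gap_p(x,y)=h(x,y;z,w)-2\dist(t,I_{zw}(x,y))$. In particular, $p$ is a potential.
\end{lemma}
\begin{proof}
Write $b(x)=\frac12(d(x,z)+d(x,w)-d(z,w))$ and $\pos=\pos_{zw}$. Then
\[
d(x,z)+d(y,w)-d(z,w)=b(x)+b(y)+\pos(x)-\pos(y),
\]
and the same holds with $x$ and $y$ swapped. Hence
\[
h(x,y;z,w)=d(x,y)-b(x)-b(y)-|\pos(x)-\pos(y)|.
\]
The lemma follows because $|\pos(x)-t|+|\pos(y)-t|=|\pos(x)-\pos(y)|+2\dist(t,I_{zw}(x,y))$.
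\end{proof}

So a potential gives the exact value when $t$ lies in the interval. The base point tells us where to look for such a $t$.

\begin{lemma}\label{lem:window}
For all $x,y,z,w$, at least one of $\dist(\pos_{zw}(r),I_{zw}(x,y))$ and $\dist(\pos_{xy}(r),I_{xy}(z,w))$ is at most $h_r$.
\end{lemma}
\begin{proof}
Suppose that both exceed $h_r$. For every $u$ we have $\pos_{zw}(u)-\pos_{zw}(r)=(u|w)-(u|z)$. So $(x|w)-(x|z)$ and $(y|w)-(y|z)$ have the same sign and exceed $h_r$ in absolute value. After swapping $z$ and $w$ if necessary, both are positive. In the same way, after swapping $x$ and $y$ if necessary, $(y|z)-(x|z)$ and $(y|w)-(x|w)$ both exceed $h_r$.

Thus $(x|w)$, $(y|z)$ and $(y|w)$ all exceed $(x|z)+h_r$. Applying \eqref{eq:product} through $w$ gives $(x|y)>(x|z)+h_r/2$. Applying it through $y$ then gives
\[
(x|z)\ge\min\{(x|y),(y|z)\}-h_r/2>(x|z),
\]
a contradiction.
\end{proof}

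For $\eta>0$, let $\PP_\eta$ consist of the potentials $p_{z,w,t}$ with $z,w\in V$ and $t=\pos_{zw}(r)+j\eta$, where $j$ is an integer and $|j|\le\lceil h_r/\eta\rceil$.

\begin{corollary}\label{cor:family}
The maximum of $\gap_p(x,y)$ over $p\in\PP_\eta$ and $x,y\in V$ lies between $h^*-\eta$ and $h^*$.
\end{corollary}
\begin{proof}
The upper bound holds for all potentials. For the lower bound, take a quadruple of value $h^*$. By Lemma~\ref{lem:window}, after swapping the diagonals if necessary, $I_{zw}(x,y)$ contains a number within $h_r$ of $\pos_{zw}(r)$. One of the chosen values of $t$ is within $\eta/2$ of this number. Now apply Lemma~\ref{lem:gap}.
\end{proof}

In the next three subsections we fix a threshold $g>0$ and a family $\PP$ of $N\ge2$ potentials, each of which can be evaluated at a point in constant time. A \emph{witness} is a quadruple of value greater than $g$. Any inequality $\gap_p(x,y)>g$ gives a witness, namely $x,y$ together with the pair of $p$.

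\subsection{Replacing one point by another}

A \emph{cluster} is a pair $(C,q)$, where $C\subseteq V$ is nonempty and $q\in\PP$. For a fixed cluster and $x,x',u\in V$, define
\begin{align*}
A(x,x',u)&=d(x,u)-d(x',u)-g/2,\\
B(x,x',u)&=2d(x,u)-2q(u)-d(x,x')-2g,\\
\theta(x,x')&=\max_{u\in C}\ \min\{A(x,x',u),\,B(x,x',u)\}.
\end{align*}
The table $\theta$ depends only on the cluster and on $g$, and it can be computed in $O(n^2|C|)$ time. Given a potential $p$, we say that $x'$ \emph{covers} $x$ if
\[
p(x)-p(x')\ge\theta(x,x').
\]
Every point covers itself, since $\theta(x,x)\le-g/2$.

The first lemma shows that covering contains a tournament, unless we find a witness.

\begin{lemma}\label{lem:tournament}
Let $x,x'\in V$. If $\theta(x,x')+\theta(x',x)>0$, we can find a witness in $O(|C|)$ time. Otherwise, for every potential $p$, one of $x,x'$ covers the other.
\end{lemma}
\begin{proof}
If neither point covers the other, then adding the two strict inequalities gives $0<\theta(x,x')+\theta(x',x)$. This proves the second statement.

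For the first, let $u,u'\in C$ attain the maxima in $\theta(x,x')$ and $\theta(x',x)$, and let $S=d(x,u)+d(x',u')$. Both $A(x,x',u)+A(x',x,u')$ and $B(x,x',u)+B(x',x,u')$ are positive. These two facts say that
\begin{align*}
S-d(x',u)-d(x,u')&>g,\\
S-d(x,x')-\bigl(q(u)+q(u')+g\bigr)&>g .
\end{align*}
If $\gap_q(u,u')>g$, we have a witness. Otherwise $d(u,u')\le q(u)+q(u')+g$, and the two inequalities give $h(x,u;x',u')>g$.
\end{proof}

The second lemma shows that a point can be replaced by any point that covers it.

\begin{lemma}\label{lem:replace}
Let $p$ be a potential, and let $y\in C$ satisfy $q(y)\le p(y)$. If $\gap_p(x,y)>3g/2$ and $x'$ covers $x$, then $\gap_p(x',y)>g$ or $\gap_p(x',x)>g$.
\end{lemma}
\begin{proof}
Since $p(x)-p(x')\ge\theta(x,x')$, the number $p(x)-p(x')$ is at least one of $A(x,x',y)$ and $B(x,x',y)$. If it is at least $A(x,x',y)$, then rearranging gives
\[
\gap_p(x',y)\ge\gap_p(x,y)-g/2>g .
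\]
If it is at least $B(x,x',y)$, then
\[
p(x)-p(x')\ \ge\ 2d(x,y)-2p(y)-d(x,x')-2g\ >\ 2p(x)+g-d(x,x'),
\]
where we used $q(y)\le p(y)$ and then $\gap_p(x,y)>3g/2$. This says that $\gap_p(x',x)>g$.
\end{proof}

\subsection{Choosing the clusters}

Lemma~\ref{lem:replace} needs a cluster that contains $y$ and has $q(y)\le p(y)$. We now find a few clusters that do this for almost all $y$, for every $p$ at once.

\begin{lemma}\label{lem:clusters}
For any integer $s\ge1$, a randomized $O(Nn)$ time algorithm computes a list of clusters and values $\ell(y)\in\mathbb R\cup\{\infty\}$ for $y\in V$, with the following properties.
\begin{enumerate}
\item Every cluster $(C,q)$ has $|C|\ge s$.
\item Every $y$ with $\ell(y)<\infty$ is assigned to one cluster $(C,q)$ such that $y\in C$ and $q(y)=\ell(y)$.
\item For every $p\in\PP$, fewer than $s$ points satisfy $p(y)<\ell(y)$.
\item The expected total size of the clusters is at most $n(1+\ln N)$.
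\end{enumerate}
\end{lemma}
\begin{proof}
Start with $\ell(y)=\infty$ for all $y$, and scan $\PP$ in a uniformly random order. At any moment, call $p$ \emph{heavy} if $U_p=\{y:p(y)<\ell(y)\}$ has at least $s$ points. If $p$ is heavy when it is scanned, create the cluster $(U_p,p)$. Then assign each of its points $y$ to this cluster, overriding any earlier assignment, and set $\ell(y)=p(y)$.

The running time and properties 1 and 2 are immediate. A potential is not heavy right after it is scanned. It never becomes heavy again, because $\ell$ only decreases. This gives property 3. It also shows that all heavy potentials are still unscanned. So, conditioned on the past, the next cluster comes from a uniformly random heavy potential.

Fix a point $y$, and let $\mathcal A$ be the current set of heavy potentials with $p(y)<\ell(y)$. This set only shrinks. We claim that the expected number of future clusters containing $y$ is at most the harmonic number $H_m$, where $m=|\mathcal A|$ and $H_0=0$. We use induction on the number of heavy potentials. The claim is clear if $m=0$. Otherwise let $q$ be the potential of the next cluster.

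If $q\notin\mathcal A$, this cluster does not contain $y$, and induction gives the bound $H_m$. Conditioned on $q\in\mathcal A$, the potential $q$ is uniform in $\mathcal A$. Order $\mathcal A$ by the value at $y$, breaking ties arbitrarily. If $j$ potentials precede $q$ in this order, then at most $j$ remain in $\mathcal A$ afterwards. By induction, the conditional expectation is at most
\[
1+\frac1m\sum_{j=0}^{m-1}H_j=H_m .
\]
This proves the claim. Summing $H_N\le1+\ln N$ over all $y$ gives property 4.
\end{proof}

\subsection{Testing a threshold}

\begin{lemma}\label{lem:test}
In $O((N+n^2)\,n\log n\log N)$ expected time, we can either find a witness or correctly report that $\gap_p(x,y)\le3g/2$ for all $p\in\PP$ and $x,y\in V$.
\end{lemma}
\begin{proof}
Let $k=\lfloor\log_2n\rfloor$. The test has three steps, and it stops as soon as it finds a witness.

\paragraph{Step 1.} For $i=0,\dots,k$, apply Lemma~\ref{lem:clusters} with $s=2^i$. Call the resulting values $\ell_i(y)$, and say that the resulting clusters have \emph{scale} $i$.

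\paragraph{Step 2.} For every cluster, compute and store the table $\theta$. If $\theta(x,x')+\theta(x',x)>0$ for some pair, return the witness of Lemma~\ref{lem:tournament}.

\paragraph{Step 3.} Process each $p\in\PP$ as follows. The \emph{level} of a point $y$ is the largest $i$ with $\ell_i(y)\le p(y)$. It exists by property 3 for $s=1$. Let $R_i$ be the set of points of level at most $i$. For every $i$ and every cluster $(C,q)$ of scale $i$, let $Y_C$ be the set of points of level $i$ that are assigned to this cluster. Set $R=R_i$, and repeat the following round until $R$ is empty.
\begin{enumerate}
\item[(a)] Pick a pivot $x'\in R$ uniformly at random.
\item[(b)] Compute $\gap_p(x',v)$ for all $v\in R\cup Y_C$. If one of these exceeds $g$, return the resulting witness.
\item[(c)] Remove from $R$ all points that $x'$ covers, with respect to $p$ and $(C,q)$.
\end{enumerate}
If no witness has been found at the end, report that all gaps are at most $3g/2$.

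\paragraph{Correctness.} Suppose that $\gap_p(x,y)>3g/2$, but the test finds no witness. By symmetry, assume that $y$ has level $i$ and $x$ has level at most $i$. Let $(C,q)$ be the cluster of scale $i$ to which $y$ is assigned. Then $y\in Y_C$ and $q(y)=\ell_i(y)\le p(y)$. The loop for $p$ and this cluster starts with $x\in R$. It ends, since every pivot covers itself. So in some round $x$ is removed by a pivot $x'$ that covers it. Part (b) of that round computed both $\gap_p(x',x)$ and $\gap_p(x',y)$. By Lemma~\ref{lem:replace}, one of them exceeds $g$, a contradiction.

\paragraph{Running time.} Let $T$ be the total size of all clusters. By property 4, $\mathbb E[T]=O(n\log n\log N)$. Step 1 takes $O(Nn\log n)$ time and Step 2 takes $O(n^2T)$ time.

For Step 3, fix the clusters and a potential $p$. The levels and all the sets $R_i$ and $Y_C$ can be computed in $O(n\log n+T)$ time. The key bound is
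\[
|R_i|<2^{i+1}.
\]
For $i=k$ this holds because $n<2^{k+1}$. For $i<k$, every $y\in R_i$ has $p(y)<\ell_{i+1}(y)$, so it follows from property 3 at scale $i+1$. By property 1, we get $|R_i|<2|C|$ for every cluster of scale $i$.

Since Step 2 found no witness, Lemma~\ref{lem:tournament} shows that of any two points, one covers the other. A random pivot therefore covers at least half of $R$ in expectation, and after $j$ rounds the expected size of $R$ is at most $|R_i|/2^j$. Hence the sizes of $R$ sum to at most $2|R_i|$ in expectation, and the expected number of rounds is $O(\log n)$. A round takes $O(|R|+|Y_C|)$ time. So the loop for one cluster takes $O(|C|+|Y_C|\log n)$ expected time.

The sets $Y_C$ partition $V$, so one potential takes $O(T+n\log n)$ expected time in total. Summing over $\PP$ and taking the expectation over the clusters gives the stated bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

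\thmmain*

\begin{proof}
Choose any base point $r$. In $O(n^3)$ time, compute $h_r$ and a quadruple that attains it. If $h_r=0$, then $h^*=0$ by \eqref{eq:base}, and we return this quadruple. Otherwise let $\eta=\eps h_r/3$ and $\PP=\PP_\eta$, so that $N=O(n^2/\eps)$. Let $\gamma$ be the largest gap of a potential in $\PP$. By Corollary~\ref{cor:family}, $h^*-\eta\le\gamma\le h^*$.

We maintain numbers $L\le U$ such that we know a quadruple of value at least $L$, and $\gamma\le3U/2$. By \eqref{eq:base} we can start with $L=h_r$ and $U=2h_r$. While $U-L>\eta$, run the test of Lemma~\ref{lem:test} with $g=(L+U)/2$. If it finds a witness, keep the witness and set $L=g$. Otherwise set $U=g$. Both invariants are preserved.

The search ends after $\lceil\log_2(3/\eps)\rceil$ tests. At that point
\[
h^*\le\gamma+\eta\le\tfrac32(L+\eta)+\eta=\tfrac32L+\tfrac56\eps h_r\le\left(\tfrac32+\eps\right)L,
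\]
so the quadruple that we hold is good enough. Each test takes $O(\eps^{-1}n^3\log n\log(n/\eps))$ expected time, which gives the claimed bound.
\end{proof}

\section*{Open Problems}

Our bounds are tight only for combinatorial algorithms, and only for $\rho<3/2$ and $3/2<\rho<5/3$. We do not know whether fast matrix multiplication gives a truly subcubic algorithm for ratios just above $3/2$. Theorem~\ref{thm:triangle} leaves room for a running time as low as that of triangle detection.

For $5/3\le\rho\le2$ we have no lower bound. A truly subcubic combinatorial algorithm for any ratio below $2$ would distinguish $\delta\le1/2$ from $\delta\ge1$ in graphs, so it would be a metric counterpart of the induced $4$-cycle algorithm of \cite{AAF}.

The ratio exactly $3/2$ is also open, because our running time grows linearly with $1/\eps$. Finally, our algorithm is randomized and its tables take near-cubic space. A deterministic version, or one that uses near-quadratic space, would be of interest.

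\begin{thebibliography}{99}

\bibitem{AAF} A.~Abboud, S.~Akmal and N.~Fischer. A truly subcubic combinatorial algorithm for induced 4-cycle detection. arXiv:2507.18845, 2025.

\bibitem{AFS} A.~Abboud, N.~Fischer and Y.~Shechter. Faster combinatorial $k$-clique algorithms. arXiv:2401.13502, 2024.

\bibitem{BCCM} M.~Borassi, D.~Coudert, P.~Crescenzi and A.~Marino. On computing the hyperbolicity of real-world graphs. In \emph{ESA}, 2015.

\bibitem{CCDDMV} J.~Chalopin, V.~Chepoi, F.~F.~Dragan, G.~Ducoffe, A.~Mohammed and Y.~Vax\`es. Fast approximation and exact computation of negative curvature parameters of graphs. In \emph{SoCG}, 2018. arXiv:1803.06324.

\bibitem{Cohen} E.~Cohen. Size-estimation framework with applications to transitive closure and reachability. \emph{J. Comput. Syst. Sci.}, 55(3), 1997.

\bibitem{CCL} N.~Cohen, D.~Coudert and A.~Lancin. On computing the Gromov hyperbolicity. \emph{ACM J. Exp. Algorithmics}, 20, 2015.

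\bibitem{CD} D.~Coudert and G.~Ducoffe. Recognition of $C_4$-free and $1/2$-hyperbolic graphs. \emph{SIAM J. Discrete Math.}, 28(3), 2014.

\bibitem{DVW} M.~Dalirrooyfard and V.~Vassilevska Williams. Induced cycles and paths are harder than you think. In \emph{FOCS}, 2022. arXiv:2209.01873.

\bibitem{Duan} R.~Duan. Approximation algorithms for the Gromov hyperbolicity of discrete metric spaces. In \emph{LATIN}, 2014.

\bibitem{FKMNNT} T.~Fluschnik, C.~Komusiewicz, G.~B.~Mertzios, A.~Nichterlein, R.~Niedermeier and N.~Talmon. When can graph hyperbolicity be computed in linear time? \emph{Algorithmica}, 81, 2019. arXiv:1702.06503.

\bibitem{FIV} H.~Fournier, A.~Ismail and A.~Vigneron. Computing the Gromov hyperbolicity of a discrete metric space. \emph{Inf. Process. Lett.}, 115, 2015. arXiv:1210.3323.

\bibitem{Gromov} M.~Gromov. Hyperbolic groups. In \emph{Essays in Group Theory}, Springer, 1987.

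\bibitem{MV} N.~Megiddo and U.~Vishkin. On finding a minimum dominating set in a tournament. \emph{Theor. Comput. Sci.}, 61, 1988.

\bibitem{OpenAI} OpenAI. An upper bound of $9/4$ for the matrix multiplication exponent. Preprint, github.com/openai/math, October 2026.

\bibitem{Refute} Rectangular $k$-wise matrix multiplication, triangle listing, and unified fine-grained refutations. arXiv:2612.27091, 2026.

\bibitem{VWW} V.~Vassilevska Williams and R.~R.~Williams. Subcubic equivalences between path, matrix, and triangle problems. \emph{J. ACM}, 65(5), 2018.

\end{thebibliography}

\end{document}
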